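# Schrödinger equations with strong planar magnetic fields: the critical size of the electric potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $i\partial_tu=H(t)u$, $H(t)=(-i\nabla-A(t,x))^2+V(t,x)$, in $L^2(\mathbb R^2)$ for smooth magnetic fields of size $|x|^k$, $k>0$, without assuming any symmetry. The equation generates a unique unitary propagator when $V$ is a symbol comparable to $-|x|^m$ with $m<2k+2$, and this exponent is sharp. The critical size of the potential in the plane is therefore $-|x|^2B^2$, far below the bound $-|B|$ of Iwatsuka and of Aiba and Yajima. For potentials that change sign, the sharp exponent is $k+2$. At $m=2k+2$, essential selfadjointness is governed by a flow on the two-torus. We exhibit operators with polynomial coefficients for which the small coupling constants giving essential selfadjointness form a nowhere dense set of positive measure.

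## 1. Introduction, Theorems

This paper concerns the Schrödinger equation
$$
i\partial_tu=H(t)u,\qquad H(t)=(D-A(t,x))^2+V(t,x),\qquad D=-i\nabla, \tag{1.1}
$$
in $\mathcal H=L^2(\mathbb R^2)$, when the magnetic field $B=\partial_1A_2-\partial_2A_1$ grows at infinity. We ask how fast $V$ may fall before (1.1) ceases to determine a quantum dynamics.

**Definition 1.1.** A *weak solution* on an interval is a weakly continuous $\mathcal H$-valued function that satisfies (1.1) in the sense of distributions. Equation (1.1) is *complete* if every weak solution has constant norm.

For the potentials considered below, completeness gives a unique unitary propagator (Lemma 2.3). For $t$-independent potentials it implies essential selfadjointness, always meant on $C_0^\infty$: if $H^*u=\pm iu$, then $e^{\pm t}u$ is a weak solution.

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Whatever the magnetic field, $H$ is essentially selfadjoint if $V\ge-C\langle x\rangle^2$, under minimal local assumptions (see [12], [4]). A strong field allows more.

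**Theorem 1.2** (Iwatsuka [9]). *Let $A,V$ be smooth, with $|\partial^\alpha B|\le C\langle x\rangle^{|\alpha|}(|B|+1)$ for $|\alpha|=1,2$. If $V\ge-|B|-C\langle x\rangle^2$, then $H$ is essentially selfadjoint.*

This holds in every dimension. Continuing [17], Aiba and Yajima [1] proved a time-dependent version, with local singularities, for $V\ge-c|B|-C\langle x\rangle^2$, $c<1$. When $V\le0$ they require $|\partial_tA|^2\le C(|B|+\langle x\rangle^2)$, which excludes $B=b(t)|x|^k$ with nonconstant $b$. The recent work [5] treats bounded fields and at most quadratic $V$.

In the plane, potentials $V=\kappa B$ with $\kappa\ne-1,-3,\dots$ are also admissible under suitable conditions on $B$; see [16]. For radial $B$ and $V$, conservation of angular momentum reduces $H$ to ordinary differential operators in which $V$ competes with $|A|^2$; see [14]. We know of no earlier result that reaches the size $|A|^2$ without a symmetry.

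Let $S^s$ be the space of smooth real functions with $|\partial_t^j\partial_x^\alpha f|\le C_{j\alpha}\langle x\rangle^{s-|\alpha|}$. All hypotheses are locally uniform in $t\in\mathbb R$. The letters $c,C$ denote varying positive constants.

**Assumption 1.3.** $k>0$, $A\in S^{k+1}$, $V\in S^m$, and $B\ge c|x|^k$ for large $|x|$.

This assumption is in force throughout. Every $B\in S^k$ has a potential in $S^{k+1}$, namely $(-x_2,x_1)\int_0^1sB(t,sx)\,ds$.

**Theorem 1.4.** *Suppose that one of the following holds:*

1. *$m\le k+2$;*
2. *$V\ge c|x|^m$ for large $|x|$;*
3. *$m<2k+2$ and $V\le-c|x|^m$ for large $|x|$.*

*Then (1.1) is complete. For each $s\in\mathbb R$ and $\varphi\in\mathcal H$ there is exactly one weak solution $U(t,s)\varphi$ with value $\varphi$ at time $s$. The operators $U(t,s)$ are unitary, strongly continuous in $(t,s)$, and satisfy $U(t,s)U(s,s')=U(t,s')$. Every $H(t)$ is essentially selfadjoint.*

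The main case is (3). To show that both exponents are sharp, we consider $t$-independent potentials such that, in polar coordinates and for large $|x|$,
$$
B=|x|^kb(\theta)+\tilde B,\qquad V=-|x|^mw(\theta)+\tilde V. \tag{1.2}
$$
Here $b>0$ and $w$ are smooth, and $\tilde B\in S^{k-\epsilon}$, $\tilde V\in S^{m-\epsilon}$ for some $\epsilon>0$.

**Theorem 1.5.** *Assume (1.2). Then $H$ is not essentially selfadjoint in any of the following cases:*

1. *$m>k+2$ and $w$ has a simple zero;*
2. *$m>2k+2$ and $\max w>0$;*
3. *$m=2k+2$ and $(k+2)^2w>b^2$ everywhere.*

If all zeros of $w$ are simple, as for a generic polynomial $V$, the two theorems answer the question of essential selfadjointness as follows.

| | $m\le k+2$ | $k+2<m<2k+2$ | $m=2k+2$ | $m>2k+2$ |
|---|---|---|---|---|
| $w<0$ | yes | yes | yes | yes |
| $w$ changes sign | yes | no | no | no |
| $w>0$ | yes | yes | see below | no |

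In the remaining case put $v=\sqrt w$ and $n=k+2$, and consider the flow
$$
\dot\theta=v(\theta)\sin\psi,\qquad \dot\psi=v'(\theta)\cos\psi-nv(\theta)\sin\psi-b(\theta) \tag{1.3}
$$
on $\mathbb T^2$, $\mathbb T=\mathbb R/2\pi\mathbb Z$. It describes the classical orbits of zero energy modulo dilations.

**Theorem 1.6.** *Assume (1.2) with $m=2k+2$ and $w>0$. In (2) and (3) assume also $\tilde B=\tilde V=0$.*

1. *If (1.3) has a hyperbolic closed orbit, then $H$ is not essentially selfadjoint.*
2. *If (1.3) preserves a smooth positive density, then $H$ is essentially selfadjoint. This applies when the return map to $\{\psi=\pi/2\}$ exists and has Diophantine rotation number.*
3. *Every interval $(0,\epsilon)$ contains a set of positive measure of $\lambda$ for which $(D-A)^2+\lambda^2V$ is essentially selfadjoint.*

For radial fields, (2) applies to all small coupling constants. Without symmetry the situation is quite different.

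**Theorem 1.7.** *For all but countably many $s\in(0,1)$ there is $\lambda_s>0$ with the following property. The set of $\lambda\in(0,\lambda_s)$ for which*
$$
D_1^2+\Big(D_2-\frac s3x_1^3-x_1x_2^2\Big)^2-\lambda^2(x_1^2+x_1x_2+x_2^2)^3
$$
*is essentially selfadjoint is nowhere dense, and it contains a set of positive measure in every interval $(0,\epsilon)$.*

Thus Theorem 1.4 (3) fails at $m=2k+2$ for arbitrarily small coupling.

Unlike [1], we treat only the plane and only smooth potentials. Theorem 1.6 also leaves some flows undecided, for instance those with a Liouville rotation number and no smooth invariant density.

Section 2 sets up a quantization in which commutators with $H$ agree with classical derivatives up to bounded errors. Section 3 constructs the magnetic moment, which replaces the missing angular momentum. Section 4 gives criteria for escape to infinity. Theorems 1.4–1.7 are proved in Sections 5–8.

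## 2. Preliminaries

From now on $m\ge k+2$, since smaller $m$ may be increased to $k+2$. Time ranges over a compact interval $I$. We fix a smooth function $r(x)\ge1$ equal to $|x|$ for $|x|\ge2$.

### 2.1. Symbols

Let $p$ be the kinetic momentum, $Jp=(p_2,-p_1)$, $h=|p|^2+V$, and $E=-\nabla V-\partial_tA\in S^{m-1}$. The derivative along classical orbits is
$$
X=2B\Omega+X_1,\qquad \Omega=Jp\cdot\partial_p,\qquad X_1=\partial_t+2p\cdot\partial_x+E\cdot\partial_p,
$$
and $Xh=\partial_tV-2p\cdot\partial_tA$.

Put $\Phi=(|p|^2+r^m)^{1/2}$. For a weight $W$ we write $a\in S(W)$, on a given set, if
$$
|\partial_t^j\partial_x^\alpha\partial_p^\beta a|\le C_{j\alpha\beta}W(\Phi/r)^jr^{-|\alpha|}\Phi^{-|\beta|}. \tag{2.1}
$$
Then $S^s\subset S(r^s)$, and $X_1$ maps $S(W)$ into $S(W\Phi/r)$.

### 2.2. Quantization

A *scale* is a continuous function $M(x)\ge r^{m/2}$ with $M(x)\le CM(y)\langle x-y\rangle^{m/2}$. For families of scales, $C$ is required to be uniform. Let $S_M(r^s)$ consist of the real functions that vanish for $|p|\ge CM(x)$ and satisfy (2.1) with $W=r^s$ and with $M$ in place of $\Phi$. Set
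$$
\phi_0=z\cdot\int_{-1/2}^{1/2}A(t,x+sz)\,ds,\qquad \phi_1=-\tfrac1{12}\big(J\nabla B(t,x)\cdot z\big)|z|^2.
$$
An operator has *reduced kernel* $\kappa(x,z)$ if its kernel at $(x+z/2,x-z/2)$ is $e^{i(\phi_0+\phi_1)}\kappa(x,z)$. We define $\operatorname{Op}(a)$ by the reduced kernel
$$
\check a(t,x,z)=(2\pi)^{-2}\int e^{iz\cdot p}a(t,x,p)\,dp.
$$
This operator is symmetric and preserves the Schwartz space $\mathcal S$. Without $\phi_1$ it is the magnetic Weyl quantization of [13]. The extra phase removes the one error term that can be unbounded.

We say that an operator, or its reduced kernel, has *size* $W(x)$ if
$$
|\kappa(x,z)|\le C_NW(x)M(x)^2\langle M(x)z\rangle^{-N}\qquad\text{for all }N.
$$
Powers of $\langle z\rangle$ are harmless in this estimate, and we omit them from $O(\cdot)$. In particular $r$ and $M$ may be evaluated anywhere on the segment with ends $x\pm z/2$. Schur's test shows that operators of size $1$ are bounded.

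If $a\in S_M(r^s)$, then $\check a$ has size $r^s$. Each application of $\partial_x$, $\partial_z$ or multiplication by $z$ multiplies this size by $r^{-1}$, $M$ or $M^{-1}$ respectively.

**Lemma 2.1.** *Let $a\in S_M(r^s)$ and $\hbar=r^kM^{-2}+(rM)^{-1}$. Uniformly for bounded families of symbols:*

1. *$\partial_t\operatorname{Op}(a)+i[H,\operatorname{Op}(a)]-\operatorname{Op}(Xa)$ has size $r^{s+m-2}M^{-2}$;*
2. *$\operatorname{Op}(a)H-\operatorname{Op}(ah)$ has size $r^sM^2\hbar$;*
3. *$\operatorname{Op}(a)^2-\operatorname{Op}(a^2)$ has size $r^{2s}\hbar$.*

*The reduced kernels in (1) and (2) vanish for $x$ outside the projection of $\operatorname{supp}a$.*

*Proof.* Put $B_j=\int_{-1/2}^{1/2}s^jB(t,x+sz)\,ds$, define $E_0$ likewise, and let $x_\pm=x\pm z/2$. Differentiating $\phi_0$ and integrating by parts in $s$ gives
$$
P_\pm:=e^{-i\phi_0}\big(\pm D_{x_\pm}-A(x_\pm)\big)e^{i\phi_0}=D_z+B_1Jz\pm\tfrac12(D_x+B_0Jz). \tag{2.2}
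$$
The components of $P_+$ commute with those of $P_-$, so $P_+^2-P_-^2=(P_++P_-)\cdot(P_+-P_-)$. After conjugation by $e^{i\phi_1}$, the operation $\partial_t+i[H,\cdot]$ therefore acts on reduced kernels as
$$
\partial_t+2i(D_z+\beta)\cdot(D_x+BJz+\gamma)-iz\cdot E_0+i\partial_t\phi_1,
$$
where $\beta=B_1Jz+\nabla_z\phi_1$ and $\gamma=(B_0-B)Jz+\nabla_x\phi_1$. On the other hand,
$$
(Xa)^\vee=\big(\partial_t+2iD_z\cdot(D_x+BJz)-iz\cdot E\big)\check a.
$$
By Taylor's formula,
$$
\beta=O(r^{k-1}|z|^2),\qquad |\gamma|+|z||\partial_z\gamma|=O(r^{k-2}|z|^3),
$$
and $z\cdot(E_0-E)-\partial_t\phi_1=O(r^{m-3}|z|^3)$. The choice of $\phi_1$ gives the cancellation
$$
\beta\cdot Jz=\big(B_1-\tfrac1{12}z\cdot\nabla B\big)|z|^2=O(r^{k-3}|z|^5).
$$
Hence the error in (1) has size $r^s(r^{k-2}M^{-2}+r^{2k-3}M^{-5}+r^{m-3}M^{-3})$. Since $M^2\ge r^m\ge r^k$, this proves (1).

By (2.2), the reduced kernel of $\operatorname{Op}(a)H$ is
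$$
\big[(D_z-\tfrac12D_x+\beta')^2+V(x_-)\big]\check a,
$$
with $\beta'=O(r^k|z|)$ and corresponding bounds on its derivatives. Subtracting $(D_z^2+V(x))\check a$ leaves size $r^s(M/r+r^k+r^{m-1}/M)$. This proves (2). The assertion on supports is clear from these formulas.

The reduced kernel of $\operatorname{Op}(a)^2$ is
$$
\int_{z_1+z_2=z}e^{i\Delta}\check a(x+z_2/2,z_1)\,\check a(x-z_1/2,z_2)\,dz_1.
$$
Here $\Delta$ is the flux through a triangle plus three values of $\pm\phi_1$, so $\Delta=O(r^k(|z_1|+|z_2|)^2)$. Replacing $\Delta$ by $0$ and both base points by $x$ makes an error of size $r^{2s}\hbar$, and leaves $\check a*\check a=(a^2)^\vee$. ∎

### 2.3. A criterion for completeness

The next lemma is a variant of the commutator method of [4]. Fix a smooth function $\chi_0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

**Lemma 2.2.** *Let $\Lambda\in S(\Lambda)$ be positive and tend to infinity with $|x|+|p|$, uniformly on $I$. Suppose there are scales $M_R$, for large $R$, such that*
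$$
\Phi\le CM_R\ \text{ on }\{\Lambda\le2R\},\qquad \Phi\ge cM_R\ \text{ on }\{\Lambda\ge R\}. \tag{2.3}
$$
*Then the operators $Q_R=\operatorname{Op}(\chi_0(\Lambda/R))$ have kernels in $\mathcal S(\mathbb R^4)$, are uniformly bounded, and tend weakly to $1$. If also $X\Lambda\in S(\Lambda)$, then every weak solution on $I$ has constant norm.*

*Proof.* The symbols $a_R=\chi_0(\Lambda/R)$ have compact support and, by (2.3), are bounded in $S_{M_R}(1)$. For $f,g\in C_0^\infty$, $(Q_Rf,g)$ is the integral of $a_R$ against a fixed Schwartz function whose integral is $(f,g)$. This proves the first assertion.

If $X\Lambda\in S(\Lambda)$, then $Xa_R$ is also bounded in $S_{M_R}(1)$. By Lemma 2.1 (1), $G_R=\partial_tQ_R+i[H,Q_R]$ is uniformly bounded. For smooth $f(t,x)$ with compact support in $x$,
$$
\int_{t_1}^{t_2}(G_Rf,f)\,dt=\Big[(Q_Rf,f)\Big]_{t_1}^{t_2}-2\operatorname{Re}\int_{t_1}^{t_2}\big(Q_R(\partial_t+iH)f,f\big)\,dt\longrightarrow0.
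$$
By density, the left side tends to zero for every $f\in L^2(I;\mathcal H)$.

A weak solution $u$ is bounded in $\mathcal H$ and solves (1.1) in $\mathcal S'$. Since $Q_R$ has a Schwartz kernel depending smoothly on $t$,
$$
\Big[(Q_Ru,u)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}(G_Ru,u)\,dt.
$$
Let $R\to\infty$. ∎

**Lemma 2.3.** *If (1.1) is complete, then $U(t,s)$ exists and has the properties stated in Theorem 1.4.*

*Proof.* Project (1.1) and the initial value onto the first $N$ Hermite functions. The resulting solutions have norm at most $\|\varphi\|$, and each Hermite coefficient is locally equicontinuous in $t$. A subsequence converges weakly, for every $t$, to a weak solution.

By completeness and linearity this solution is unique and $U(t,s)$ is isometric. Uniqueness gives the composition law, hence unitarity. The family $U(t,0)$ is weakly continuous and unitary, so it and its adjoint are strongly continuous. Finally, $U(t,s)=U(t,0)U(s,0)^*$. ∎

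### 2.4. Circle diffeomorphisms

For a lift $f:\mathbb R\to\mathbb R$ of an orientation preserving diffeomorphism of $\mathbb T$, we take the rotation number with the sign
$$
\omega(f)=\lim_{l\to\infty}\frac{\theta-f^l(\theta)}{2\pi l}.
$$
We recall from [10, §11.1] that $\omega$ is continuous in $f$, and that $\omega(f)=j/l$ exactly when $f^l(\theta)=\theta-2\pi j$ for some $\theta$. Moreover, if $f_1<f_2$ everywhere and $\omega(f_1)$ is irrational, then $\omega(f_1)\ne\omega(f_2)$.

A number $\omega$ is *Diophantine* if $|\omega-j/l|\ge cl^{-C}$ for all rationals $j/l$. Almost every number is Diophantine.

**Theorem 2.4** (Herman [8], Yoccoz [18]). *A $C^\infty$ circle diffeomorphism with Diophantine rotation number is $C^\infty$ conjugate to a rotation.*

## 3. Magnetic moment

The ratio of the Larmor radius to $|x|$ is at most of order $\varepsilon=\Phi r^{-k-1}$. Where this is small, $|p|^2/2B$ can be corrected to an almost conserved quantity. The construction is Kruskal's [11] (see also [2]). We give it with the symbol estimates that we need.

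**Lemma 3.1.** *Let $m/2<\gamma<k+1$. For some $R_0$ there is a real function $\mu$ on $\{t\in I,\ r>R_0,\ \Phi<r^\gamma\}$ such that*
$$
\mu-\frac{|p|^2}{2B}\in S(\varepsilon\Phi^2r^{-k}),\qquad X\mu\in S(1).
$$
*It is independent of $t$ if $A$ and $V$ are.*

*Proof.* In this proof a tensor field is $O(W)$ if its components in the frame
$$
(r/\Phi)\partial_t,\qquad r\partial_{x_j},\qquad\Phi\partial_{p_j}
$$
belong to $S(W)$. All weights are products of powers of $r$ and $\Phi$. The brackets of the frame fields are $O(1)$. Hence exterior differentiation preserves orders, while contractions and Lie derivatives multiply them. The rotations $e^{s\Omega}$ preserve orders as well. We write $\langle T\rangle$ for the mean of $T$ over these rotations. Note that $\varepsilon\le r^{\gamma-k-1}$, a negative power of $r$.

Let $Z=O(\varepsilon)$ be a vector field and $\Psi$ its time-one map. Near any point, rescale $t,x,p$ by the values of $r/\Phi,r,\Phi$ at that point. On a ball of fixed radius in these coordinates, $Z$ is $O(\varepsilon)$ in every $C^j$ norm. So, if we start with slightly larger $I$ and $\gamma$ and take $R_0$ large, the flow is defined for times in $[-1,1]$ and preserves orders. Taylor's formula gives
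$$
\Psi^*T=\sum_{j<N}\frac{L_Z^jT}{j!}+O(\varepsilon^NW)\qquad\text{for }T=O(W). \tag{3.1}
$$

*Averaging.* The field $Y=X/2B$ equals $\Omega+O(\varepsilon)$. Put
$$
Z_1=B^{-1}\big(-Jp\cdot\partial_x+\tfrac12JE\cdot\partial_p\big)=O(\varepsilon).
$$
Then $Y-[\Omega,Z_1]=\Omega+(2B)^{-1}\partial_t$, which is rotation invariant. Thus, for $Z=Z_1$, the field $\Psi^*Y$ is rotation invariant modulo $O(\varepsilon^2)$.

Suppose $\Psi^*Y$ is rotation invariant up to a term $T=O(\varepsilon^j)$, $j\ge2$. The field
$$
Z_j=\frac1{2\pi}\int_0^{2\pi}s\,(e^{s\Omega})^*T\,ds=O(\varepsilon^j)
$$
solves $[\Omega,Z_j]=T-\langle T\rangle$. By (3.1), adding $Z_j$ to $Z$ changes $\Psi^*Y$ by $-[\Omega,Z_j]+O(\varepsilon^{j+1})$. For any $N$ we thus find $Z=Z_1+O(\varepsilon^2)$ with
$$
\Psi^*Y=\bar Y+O(\varepsilon^N),\qquad \bar Y\text{ rotation invariant}.
$$

*The invariant.* The form $\vartheta=(p+A)\cdot dx-h\,dt$ is $O(r^{k+2})$, and Hamilton's equations say that $\iota_Yd\vartheta=0$. Define
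$$
\bar\vartheta=\langle\Psi^*\vartheta\rangle,\qquad\nu=\bar\vartheta(\Omega),\qquad\mu=\nu\circ\Psi^{-1}.
$$
Pulling back and averaging gives $\iota_{\bar Y}d\bar\vartheta=O(r^{k+2}\varepsilon^N)$. Since $L_\Omega\bar\vartheta=0$, Cartan's formula gives $d\nu=-\iota_\Omega d\bar\vartheta$. Therefore $\bar Y\nu=O(r^{k+2}\varepsilon^N)$ and $X\mu=O(r^{2k+2}\varepsilon^N)$. For large $N$ this is $O(1)$.

*The leading term.* The number $2\pi\nu$ is the integral of $\vartheta$ over the loop $s\mapsto\Psi(t,x,p_s)$, where $p_s=e^{sJ}p$. This loop has the form
$$
\Big(t+O(\varepsilon^2r/\Phi),\quad x-B^{-1}Jp_s+O(\varepsilon^2r),\quad p_s+O(\varepsilon\Phi)\Big).
$$
We compute modulo $O(r^{k+2}\varepsilon^3)=O(\varepsilon\Phi^2r^{-k})$. The term $h\,dt$ contributes $0$ to $\nu$, and $p\cdot dx$ contributes $|p|^2/B$. Expanding $A$ at $(t,x)$, we see that $A\cdot dx$ contributes
$$
-B^{-2}\sum_{j,l}\big\langle(Jp)_jp_l\big\rangle\,\partial_jA_l=-\frac{|p|^2}{2B}.
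$$
So $\nu=|p|^2/2B+O(\varepsilon\Phi^2r^{-k})$. By (3.1), the same holds for $\mu$. If $A$ and $V$ do not depend on $t$, every step commutes with time translations. ∎

## 4. Escape to infinity

In this section $A,V$ are independent of $t$, $m>k+2$, and
$$
\sigma=\min(m-k-2,\ m/2-1)>0.
$$

**Lemma 4.1.** *Let $\mathcal O\subset\{|p|\le Cr^{m/2}\}$ be open. Let $\rho,\tau$ be real functions on $\mathcal O$ with*
$$
\rho\ge cr,\qquad\rho\in S(r),\qquad\tau\in S(1),\qquad X\rho\in S(r^{1+\sigma}),\qquad X\tau\in S(r^\sigma).
$$
*Suppose that, for some $\delta,R_0>0$, the set*
$$
\Gamma=\{(x,p)\in\mathcal O:\ \rho\ge R_0,\ \tau\ge0,\ |h|\le\delta\rho^m\}
$$
*is closed in $\mathbb R^4$, and that:*

1. *$X\rho\ge cr^{1+\sigma}$ on $\Gamma$;*
2. *$X\tau\ge cr^\sigma$ on $\Gamma\cap\{\tau\le\delta\}$;*
3. *$\Gamma$ contains a sequence along which $r\to\infty$, $\tau\ge\delta$ and $h=o(r^m)$.*

*Then $H$ is not essentially selfadjoint. The same holds with $-X$ in place of $X$.*

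*Proof.* Choose a nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1/2,\infty)$, and $\sqrt\chi,\sqrt{\chi'}$ smooth. For $R\ge R_0$ put
$$
\tau_1=\frac\tau\delta,\qquad\tau_{2,3}=1\pm\frac h{\delta\rho^m},\qquad\tau_4=\frac\rho R-1,\qquad a=e^{-L\rho^{-\sigma}}\prod_{j=1}^4\chi(\tau_j).
$$
The function $a$ is supported in $\Gamma$, and we extend it by zero. By (1), we can fix $L$ so that $X(-L\rho^{-\sigma})\ge2$ on $\Gamma$.

Since $Xh=0$, we have $X\tau_j=m(1-\tau_j)X\rho/\rho$ for $j=2,3$. Thus, for each $j$, $X\tau_j\ge cr^\sigma$ on $\Gamma\cap\{0\le\tau_j\le1/2\}$. Leibniz's rule now gives
$$
Xa-a=\sum_{j=0}^4c_j^2,
$$
where $c_0^2=(X(-L\rho^{-\sigma})-1)a$, and $c_j^2$ for $j\ge1$ is the term containing $\chi'(\tau_j)$.

Take $M=r^{m/2}$, so that $\hbar\le2r^{-\sigma-2}$. Uniformly in $R$ we have $a\in S_M(1)$ and $c_j\in S_M(r^{\sigma/2})$. These symbols vanish for $r\le cR$. Hence $R^2a$ is bounded in $S_M(r^2)$, and $Rc_j$ is bounded in $S_M(r^{1+\sigma/2})$. By Lemma 2.1, the bounded operator $Q=\operatorname{Op}(a)$ satisfies
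$$
\Big\|i[H,Q]-Q-\sum_j\operatorname{Op}(c_j)^2\Big\|\le CR^{-2}.
$$
Fixing $R$ large, we obtain
$$
i(Qu,Hu)-i(Hu,Qu)\ge(Qu,u)-\tfrac12\|u\|^2,\qquad u\in C_0^\infty. \tag{4.1}
$$

Suppose $H$ is essentially selfadjoint. Then (4.1) extends to the domain of its closure. For a unit vector $u$ in this domain, the bounded function $y(t)=(Qe^{-itH}u,e^{-itH}u)-\frac12$ satisfies $y'\ge y$. Hence $y(0)\le0$, and so $Q\le\frac12$.

Now let $(x_0,p_0)$ run through the sequence in (3). Take a real $g\in C_0^\infty$ of norm one, and put $N=r(x_0)^{k/2}$ and
$$
u(x)=Ng\big(N(x-x_0)\big)\exp\Big(ip_0\cdot x+i\int_{[x_0,x]}A\Big).
$$
By Stokes' theorem, the total phase in the integral for $(Qu,u)$ is
$$
-p_0\cdot z+O(N|z|+r^{k-1}|z|^3).
$$
Since $N/M(x_0)\to0$ and $\check a$ has size $1$, we get $(Qu,u)=a(x_0,p_0)+o(1)\to1$. This contradicts $Q\le\frac12$. For $-X$, reverse time. ∎

Assume now (1.2) and $m\ge2k+2$, so that $\sigma=m/2-1$. Put $n=m/2+1$. Let $b_0=b$ if $m=2k+2$, and $b_0=0$ otherwise. In the polar frame write $p=r^{m/2}(\xi e_r+\eta e_\theta)$. A direct computation gives
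$$
X=2r^\sigma(\xi r\partial_r+X_0+\tilde X), \tag{4.2}
$$
where
$$
X_0=\eta\,\partial_\theta+\Big(\frac m2(w-\xi^2)+\eta^2+b_0\eta\Big)\partial_\xi+\Big(\frac{w'}2-n\xi\eta-b_0\xi\Big)\partial_\eta.
$$
For bounded $(\xi,\eta)$, the field $\tilde X$ is a combination of $\partial_\xi,\partial_\eta$ with coefficients in $S(r^{-\epsilon})$ for some $\epsilon>0$, and $h=r^m(\xi^2+\eta^2-w+o(1))$. The field $X_0$ preserves the compact set $\Sigma=\{\xi^2+\eta^2=w\}\subset\mathbb T\times\mathbb R^2$, and
$$
X_0\xi=n\eta^2+b_0\eta\qquad\text{on }\Sigma. \tag{4.3}
$$
For $b_0=0$ this is the familiar monotonicity of the scaled radial momentum in a homogeneous potential (compare [6]).

**Corollary 4.2.** *Let $\tau,g$ be smooth on an open set $O\subset\mathbb T\times\mathbb R^2$. Suppose $\mathcal N=\Sigma\cap\{\tau\ge0\}$ is a compact subset of $O$, on which $\tau$ is not identically zero. If*
$$
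\xi+X_0g>0\ \text{ on }\mathcal N,\qquad X_0\tau>0\ \text{ on }\mathcal N\cap\{\tau=0\},
$$
*or if both inequalities are reversed, then $H$ is not essentially selfadjoint.*

*Proof.* Let $O'\Subset O$ be a neighbourhood of $\mathcal N$. Take $\mathcal O=\{|x|>2,\ (\theta,\xi,\eta)\in O'\}$ and $\rho=re^g$. As $\delta\to0$, the compact sets
$$
\overline{O'}\cap\{\tau\ge0,\ |\xi^2+\eta^2-w|\le C\delta\}
$$
decrease to $\mathcal N$. Their parts with $\tau\le\delta$ decrease to $\mathcal N\cap\{\tau=0\}$. So, for small $\delta$ and large $R_0$, the set $\Gamma$ is closed and (4.2) gives conditions (1) and (2) of Lemma 4.1. For (3), fix a point of $\mathcal N$ with $\tau>\delta$ and let $r\to\infty$. ∎

## 5. Proof of Theorem 1.4

By Lemmas 2.2 and 2.3, it suffices to construct $\Lambda$ on each compact interval $I$. Essential selfadjointness then follows by applying the result to the potentials frozen at a given time.

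Choose $\beta\in S^{-k}$ equal to $1/B$ for $t\in I$ and large $|x|$. For a vector $F\in S^{k+1}$, the function $\beta JF\cdot p$ belongs to $S(r\Phi)$. Since $\Omega(JF\cdot p)=F\cdot p$,
$$
X(\beta JF\cdot p)-2F\cdot p\in S(\Phi^2). \tag{5.1}
$$
The modified energy $K=h+\beta J\partial_tA\cdot p$ therefore satisfies
$$
K,\ XK\in S(\Phi^2),\qquad K-h\in S(r\Phi). \tag{5.2}
$$
Note that $r\Phi=o(\Phi^2)$ as $\Phi\to\infty$, because $m>2$.

*Cases (1) and (2).* In case (2) take $\Lambda=K+C$. In case (1) we have $m=k+2$, so (5.1) applies to $F=\nabla r^m$, and we take
$$
\Lambda=K+C_1\big(r^m-\beta J\nabla r^m\cdot p\big)+C_2
$$
with large constants. In both cases $\Lambda\asymp\Phi^2$ and $\Lambda,X\Lambda\in S(\Phi^2)$. Condition (2.3) holds with $M_R=\max(r^{m/2},R^{1/2})$.

*Case (3).* Here $K$ does not control the position, so we combine it with the magnetic moment. Fix $m/2<\gamma_0<\gamma<k+1$, take $\mu$ from Lemma 3.1, and put
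$$
\Theta=(\Phi^2r^{-k})^{1/(m-k)}.
$$
Then $\Theta\ge r$, and hence $\Phi^2=\Theta^{m-k}r^k\le\Theta^m$. We work where $\Phi$ is large.

On $\{\Phi<r^\gamma\}$ we have $\mu,X\mu\in S(\Theta^{m-k})$ and $K,XK\in S(\Theta^m)$. We also have
$$
|\mu|\Theta^{k-m}+|K|\Theta^{-m}\ge c. \tag{5.3}
$$
To see this, let $V\le-c_0r^m$. If $|p|^2\ge c_0r^m/2$, then $\mu\asymp\Theta^{m-k}$ by Lemma 3.1. Otherwise $\Theta\asymp r$ and $K\le-c_0r^m/4$.

Define $\Lambda_1>0$ by
$$
(\mu\Lambda_1^{k-m})^2+(K\Lambda_1^{-m})^2=1.
$$
This is a smooth function of $(\mu,K)\ne0$, homogeneous of degree one under $(\mu,K)\mapsto(s^{m-k}\mu,s^mK)$. By (5.3) and the chain rule,
$$
\Lambda_1\asymp\Theta,\qquad\Lambda_1,\ X\Lambda_1\in S(\Theta).
$$

For larger momenta we use the energy alone. On $\{\Phi>C_0r^{m/2}\}$, with $C_0$ large, we have $K\asymp\Phi^2$. Put
$$
\Lambda_2=K^{\kappa/2},\qquad\kappa=\frac{2-k/\gamma_0}{m-k}>0.
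$$
By (5.2), $\Lambda_2\asymp\Phi^\kappa$ and $\Lambda_2,X\Lambda_2\in S(\Phi^\kappa)$.

The two regions cover the set where $\Phi$ is large. On their intersection,
$$
\Lambda_1/\Lambda_2\asymp(\Phi r^{-\gamma_0})^{k/(\gamma_0(m-k))}.
$$
Take a smooth $g>0$ on $(0,\infty)$ with $g(s)=s$ for $s\le1/2$ and $g(s)=1$ for $s\ge2$. On the intersection, $\Lambda=\Lambda_2\,g(\Lambda_1/\Lambda_2)$ equals $\Lambda_1$ for $\Phi\le cr^{\gamma_0}$ and equals $\Lambda_2$ for $\Phi\ge Cr^{\gamma_0}$. So it extends smoothly to both regions. We continue it as a positive smooth function over the remaining compact set. Then
$$
\Lambda\asymp\min(\Theta,\Phi^\kappa),\qquad\Lambda,\ X\Lambda\in S(\Lambda).
$$
Since $\Theta\ge\Phi^{2/m}$, the function $\Lambda$ tends to infinity. Condition (2.3) holds with
$$
M_R=\max\big(r^{m/2},\ R^{(m-k)/2}r^{k/2},\ R^{1/\kappa}\big).
$$
This completes the proof. ∎

## 6. Proof of Theorem 1.5

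If $w$ has a simple zero, we may assume $w(0)=0<w'(0)$. Indeed, we can rotate, and the antiunitary map $u\mapsto\overline{u(x_1,-x_2)}$ replaces $b(\theta),w(\theta)$ by $b(-\theta),w(-\theta)$.

*Case (1) with $m<2k+2$.* The particle drifts to infinity along the zero line of $V$. Here $\sigma=m-k-2$. Take
$$
\mathcal O=\{r>R_1,\ |\theta|<\epsilon,\ |p|^2<\epsilon r^m\},\qquad\rho=x_1+\frac{p_2}B,\qquad\tau=2\delta-\mu\rho^{k-m}.
$$
For small $\epsilon$ and large $R_1$ we have $\rho\asymp r$ and $E_2\ge cr^{m-1}$, and therefore
$$
X\rho=\frac{E_2}B+2p_2\,p\cdot\nabla\frac1B\ge cr^{1+\sigma}.
$$
Moreover,
$$
X\tau=(m-k)(2\delta-\tau)\frac{X\rho}\rho-\rho^{k-m}X\mu.
$$
With Lemma 3.1, these formulas give the symbol estimates and conditions (1) and (2) of Lemma 4.1, provided $R_0$ is large.

For large $R_0$ we also have $|p|^2\le C\delta r^m$ on $\Gamma$, and hence $|w(\theta)|\le C\delta$. So, for small $\delta$, the set $\Gamma$ stays away from $\partial\mathcal O$ and is closed. The points with $\theta=0$, $p=0$ give condition (3).

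*Case (2), and case (1) with $m\ge2k+2$.* If $m>2k+2$, case (1) is contained in case (2), and we let $O=\mathbb T\times\mathbb R^2$. If $m=2k+2$, we let $O=\{0<\theta<\theta_1\}$, where $\theta_1$ is the first positive zero of $w$. Put
$$
\ell=\xi-\int_0^\theta b_0,\qquad G(\theta)=\sqrt{w(\theta)}-\int_0^\theta b_0\quad(\text{where }w>0).
$$
The function $G$ takes positive values. When $m=2k+2$, this follows from $\sqrt w\asymp\sqrt\theta$ for small $\theta>0$. By Sard's theorem, choose $c_1\in(0,\sup G)$ that is not a critical value of $G$.

The set $\Sigma\cap\{\ell\ge c_1/2\}$ is compact in $O$, and $\xi>0$ on it. At its points with $\eta=0$ we have $\ell=G$ and $X_0\eta=\sqrt w\,G'$. Thus $\eta$ and $X_0\eta$ have no common zero in a compact neighbourhood of $\Sigma\cap\{\ell=c_1\}$.

Set $\tau=\ell-c_1+\epsilon\eta X_0\eta$. By (4.3), on $\Sigma$,
$$
X_0\tau=n\eta^2+\epsilon\big((X_0\eta)^2+\eta X_0^2\eta\big).
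$$
In that neighbourhood the bracket is positive for $|\eta|\le\eta_0$, with some $\eta_0>0$. For $|\eta|\ge\eta_0$ the first term dominates if $\epsilon$ is small. Hence Corollary 4.2 applies, with $g=0$ and small $\epsilon$.

*Case (3).* Take $g=0$ and $\tau=\xi-c_1$ with $c_1>0$ small. On $\Sigma\cap\{\tau=0\}$ we have $n|\eta|>b$, so $X_0\tau>0$ by (4.3). Corollary 4.2 applies again. ∎

## 7. Proof of Theorem 1.6

Now $\Sigma$ is a torus, with coordinates given by $\xi=v\cos\psi$, $\eta=v\sin\psi$. In these coordinates $X_0$ is the field (1.3), and its divergence with respect to $d\theta\,d\psi$ is
$$
\operatorname{div}X_0=-n\xi. \tag{7.1}
$$

*Statement (1).* Closed null curves obstruct essential selfadjointness on Lorentzian tori in a similar way [3]; see also [15].

Let $T$ be the period of the orbit and $\bar\xi$ the mean of $\xi$ along it. By (7.1) the multiplier is $e^{-nT\bar\xi}$, so $\bar\xi\ne0$. Choose a smooth $g$ with $\xi+X_0g=\bar\xi$ on the orbit.

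Let $y$ be a defining function of the orbit in a neighbourhood in $\Sigma$. Then $X_0y=\kappa y$ with $\kappa$ smooth, and the mean of $\kappa$ along the orbit is $-n\bar\xi$. Multiplying $y$ by a positive function, we arrange that $\kappa=-n\bar\xi$ on the orbit.

Put $\tau=\epsilon-y^2$ with $\epsilon$ small. Then $\xi+X_0g$ on $\{\tau\ge0\}$ and $X_0\tau$ on $\{\tau=0\}$ both have the sign of $\bar\xi$. Extend $g,\tau$ off $\Sigma$ and apply Corollary 4.2.

*Statement (2).* Write the invariant density as $e^{ng}d\theta\,d\psi$. By (7.1), $X_0g=\xi$. Since $\tilde X=0$, (4.2) shows that $X(re^{-g})=0$ on $\{h=0\}$ for large $r$.

Choose $\tilde g\in C_0^\infty(\mathbb T\times\mathbb R^2)$ equal to $-g-\frac1m\log(1+w)$ on $\Sigma$. For large $\Phi$ put
$$
\Lambda=\Phi^{2/m}e^{\tilde g(\theta,\xi,\eta)},
$$
and extend it smoothly and positively. Then $\Lambda=re^{-g}$ on $\{h=0\}$ for large $r$, and (2.3) holds with $M_R=\max(r,R)^{k+1}$.

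We have $X\Phi^2=2p\cdot(E+\nabla r^m)\in S(r^k\Phi^2)$ and $X\tilde g\in S(r^k)$. Hence $X\Lambda\in S(r^k\Lambda)$. For large $\Phi$ this function vanishes on $\{h=0\}$. The function $\xi^2+\eta^2-w$ vanishes simply on $\Sigma$, and $|h|\ge c\Phi^2$ away from $\Sigma$. Dividing, we get
$$
X\Lambda=qh,\qquad q\in S(r^k\Lambda\Phi^{-2}).
$$
Thus $X\chi_0(\Lambda/R)=q_Rh$, where $R^{k+2}q_R$ is bounded in $S_{M_R}(1)$ and vanishes for $r\ge CR$. Lemma 2.1 (1) and (2) give
$$
\|\operatorname{Op}(q_R)\|\le CR^{-k-2},\qquad\big\|i[H,Q_R]-\operatorname{Op}(q_R)H\big\|\le CR^{-1}.
$$
Let $H^*u=\pm iu$. All these operators have kernels in $\mathcal S(\mathbb R^4)$, so
$$
\pm2(Q_Ru,u)=(i[H,Q_R]u,u)\longrightarrow0.
$$
By Lemma 2.2, $u=0$. Hence $H$ is essentially selfadjoint.

The circle $\{\psi=\pi/2\}$ is transverse to (1.3), since $\dot\psi=-(nv+b)$ there. We say that *the return map exists* if $\psi\to\mp\infty$ as $t\to\pm\infty$ along every orbit. Let $f(\theta)$ then be the angle at which the orbit from $(\theta,\pi/2)$ reaches $\psi=\pi/2-2\pi$, and let $T$ be the time this takes.

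If $\omega(f)$ is Diophantine, $f$ preserves a smooth positive density by Theorem 2.4. Its product with $dt$ along orbits is a smooth positive invariant density for (1.3). This proves (2).

**Lemma 7.1.** *When the return map exists,*
$$
\int_{f(\theta)}^\theta b=n\int_0^T\eta^2dt,\qquad f'(\theta)=\frac{(nv+b)(\theta)}{(nv+b)(f(\theta))}\exp\Big(-n\int_0^T\xi\,dt\Big). \tag{7.2}
$$
*If $v=\lambda v_0$, then $\partial_\lambda f<0$.*

*Proof.* Since $\xi=0$ at both ends of the orbit, the first identity is the integral of (4.3). The second is Liouville's formula combined with (7.1).

Let $\Delta(t)=\det\big(X_0,\lambda\partial_\lambda(\theta(t),\psi(t))\big)$ and $\varrho(t)=\exp(n\int_0^t\xi)$. We have $\Delta(0)=0$ and $\lambda\partial_\lambda X_0=X_0+b\,\partial_\psi$. The variational equation and (4.3) give
$$
\frac d{dt}(\varrho\Delta)=\varrho b\eta,\qquad\frac d{dt}(\varrho\xi)=\varrho(nv^2+b\eta).
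$$
Subtracting and integrating, we find $\varrho(T)\Delta(T)=-n\int_0^T\varrho v^2dt<0$. Finally, $\Delta(T)=(nv+b)(f(\theta))\,\lambda\partial_\lambda f$. ∎

*Statement (3).* We use Herman's argument [7]. Replace $v$ by $\lambda v$. For small $\lambda$ we have $\dot\psi\le-c$, so the return map $f_\lambda$ exists. Its rotation number $\omega(\lambda)$ is continuous, positive by (7.2), and tends to zero with $\lambda$.

Let $\mathcal D\subset(0,\epsilon)$ be the Borel set where $\omega(\lambda)$ is Diophantine. Then $\omega(\mathcal D)$ has positive measure. For $\lambda\in\mathcal D$, conjugating $f_\lambda$ to a rotation shows that
$$
|\omega(\lambda')-\omega(\lambda)|\le C_\lambda|\lambda'-\lambda|\qquad\text{for }\lambda'\text{ near }\lambda.
$$
A function with this property at every point of a null set maps that set to a null set. So $\mathcal D$ has positive measure, and (2) applies at each of its points. ∎

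## 8. Proof of Theorem 1.7

Here $k=2$, $m=6$, $n=4$, and
$$
b=s\cos^2\theta+\sin^2\theta,\qquad v=\lambda v_0,\qquad v_0=\big(1+\tfrac12\sin2\theta\big)^{3/2}.
$$
The assertion on measure is Theorem 1.6 (3). Hyperbolic closed orbits persist under perturbation. By Theorem 1.6 (1), it therefore suffices to find them for a dense set of small $\lambda$.

Since $v_0'=3/2$ at the zeros of $\sin\theta$, we can fix a small $\lambda_0$ such that $b+\lambda v_0'>0$ for all $\theta$ and all $(s,\lambda)\in[0,1]\times(0,\lambda_0]$. Thus $\dot\psi<0$ on $\{\psi=\pi\}$ throughout this rectangle. Let $\mathcal U$ be the part of the rectangle where $\lambda v_0'<b$ for all $\theta$, that is, where also $\dot\psi<0$ on $\{\psi=0\}$. Note that $s>0$ on $\mathcal U$.

**Lemma 8.1.** *If $\lambda_0$ is small, the return map exists on $\mathcal U$ and is analytic in $(s,\lambda,\theta)$. The total variation of $\theta$ during one return is at most $C\lambda^{1/3}$, and*
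$$
c_0\lambda^2\le\omega(f)\le C\lambda^{1/3}. \tag{8.1}
$$
*The constants are uniform on $\mathcal U$.*

*Proof.* The lines $\psi\in\pi\mathbb Z$ are crossed only downward. Between two consecutive lines $\theta$ is monotone, and $d\xi/d\theta=b+n\eta$ by (4.3). If an orbit covers a $\theta$-interval of length $L$ there, then
$$
c\min(L,L^3)\le\int\sin^2\theta\,d\theta\le\int b\,d\theta\le C\lambda(1+L).
$$
For small $\lambda_0$ this forces $L\le C\lambda^{1/3}$.

An orbit staying in one strip for an infinite time would thus have $\int|\sin\psi|\,dt<\infty$, and hence $\sin\psi\to0$. This is impossible, since $\dot\psi$ is negative and bounded away from zero near the boundary lines. So the return map exists. It is analytic by transversality.

One return meets three strips, which gives the upper bounds. Since $b\le1$ and $|\dot\psi|\le C$, (7.2) gives $\theta-f(\theta)\ge n\int_0^T\eta^2dt\ge c\lambda^2$. ∎

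**Lemma 8.2.** *Let $0<j/l<c_0\lambda_0^2$ be rational, and put $F(s,\lambda,\theta)=f^l(\theta)-\theta+2\pi j$. Only countably many $s\in(0,1)$ admit a $\lambda$ with $(s,\lambda)\in\mathcal U$ and $F(s,\lambda,\cdot)\equiv0$.*

*Proof.* Let $\mathcal I$ be the set of $s\in(0,1)$ for which $F(s,\lambda,0)=0$ has a root with $(s,\lambda)\in\mathcal U$. By Lemma 7.1, $\partial_\lambda F<0$, so the root $\lambda(s)$ is unique. By (8.1) it stays in a compact subinterval of $(0,\lambda_0)$. The implicit function theorem shows that $\mathcal I$ is open and $\lambda(s)$ is analytic.

Suppose the lemma is false. By analyticity, $F(s,\lambda(s),\cdot)\equiv0$ on a whole component $(s_1,s_2)$ of $\mathcal I$. In particular $(f^l)'\equiv1$ there.

Let $s\downarrow s_1$ along a sequence such that $\lambda(s)\to\lambda_1>0$. The point $(s_1,\lambda_1)$ is not in $\mathcal U$, since otherwise $s_1\in\mathcal I$. Hence the limiting vector field has a zero $(\theta_*,0)$.

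Along the sequence, the time spent in $\{\cos\psi\le1/2\}$ during one return is bounded. Indeed, $\dot\psi\le-c$ in a fixed neighbourhood of $\{\psi=\pi\}$. In the rest of that region $|\dot\theta|\ge c$, and the total variation of $\theta$ is bounded. Therefore $\int_0^T\xi\,dt\ge cT-C$, and (7.2) gives
$$
f'(\theta)\le Ce^{-cT}.
$$
So $f'$ is uniformly bounded above. For the orbit through $(\theta_*,0)$, continuous dependence on parameters gives $T\to\infty$, so $\min f'\to0$. By the chain rule, this contradicts $(f^l)'\equiv1$. ∎

**Proof of Theorem 1.7.** Let $s$ avoid the exceptional sets of Lemma 8.2 for all $j/l$. Choose $\lambda_s$ so small that $(s,\lambda)\in\mathcal U$ and $\omega(f)<c_0\lambda_0^2$ for $0<\lambda<\lambda_s$.

Consider any open interval in $(0,\lambda_s)$. Since $\partial_\lambda f<0$, the continuous function $\omega$ cannot be an irrational constant there (§2.4). So it takes a rational value $j/l$ at some $\lambda_1$ in the interval, and $F(s,\lambda_1,\theta_1)=0$ for some $\theta_1$.

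Since $\partial_\lambda F<0$, the equation $F=0$ defines an analytic function $\lambda(\theta)$ near $\theta_1$. This function is not constant, because $F(s,\lambda_1,\cdot)$ is analytic and not identically zero. Hence there are $\theta$ arbitrarily close to $\theta_1$ with $\lambda'(\theta)\ne0$.

At the parameter $\lambda(\theta)$, such a point satisfies $f^l(\theta)=\theta-2\pi j$ and $(f^l)'(\theta)\ne1$. It lies on a hyperbolic closed orbit of (1.3). ∎
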